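\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand\R{{\mathbb{R}}}
\newcommand\Z{{\mathbb{Z}}}
\newcommand\CC{{\mathcal C}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\pv}{p.v.}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[The Fefferman--Stein inequality for the Carleson operator]{A short proof of the Fefferman--Stein inequality for the Carleson operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Beltran's theorem that a maximally modulated Calderón--Zygmund operator satisfying \textit{a priori} weak type estimates maps $L^p(M^{\lfloor p\rfloor+1}w)$ to $L^p(w)$ for every $1<p<\infty$, uniformly in the weight $w$. The sharp Orlicz form of the theorem is obtained as well, with no doubling assumption. The proof cuts the function along the level sets of the maximal function of $w$, estimates each piece by one Whitney decomposition, and sums the pieces by Hölder's inequality. It uses no sparse domination, no $A_p$ theory and no theory of Orlicz spaces.
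\end{abstract}

\maketitle

\section{Introduction}

Write $M$ for the Hardy--Littlewood maximal operator over open cubes of $\R^n$ with sides parallel to the axes, and $M^k$ for its $k$-th iterate. A weight is a non-negative locally integrable function. The inequality of Fefferman and Stein \cite{FS} says that $M$ maps $L^p(Mw)$ to $L^p(w)$ for $1<p<\infty$, with a bound that does not depend on the weight $w$. This paper concerns its counterpart for singular integrals and their maximal modulations.

Let $T$ be a Calderón--Zygmund operator. Thus $T$ is linear and bounded on $L^2(\R^n)$, and
$$
Tf(x)=\int_{\R^n}K(x,z)f(z)\,dz,\qquad x\notin\supp f,
$$
where, for some $C_K<\infty$ and $0<\delta\leq1$,
\begin{enumerate}[(i)]
\item $|K(x,z)|\leq C_K|x-z|^{-n}$ if $x\neq z$;
\item $|K(x,z)-K(y,z)|+|K(z,x)-K(z,y)|\leq C_K\frac{|x-y|^\delta}{|y-z|^{n+\delta}}$ if $|x-y|<|y-z|/2$.
\end{enumerate}
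Córdoba and Fefferman \cite{CF} proved that $T$ maps $L^p(M_sw)$ to $L^p(w)$, where $M_sw=(Mw^s)^{1/s}$ and $s>1$. After work of Wilson \cite{Wi}, Pérez \cite{Pe94} lowered $M_sw$ to $M^{\lfloor p\rfloor+1}w$ for all $1<p<\infty$, and showed that $\lfloor p\rfloor$ iterations do not suffice for the Hilbert transform.

Given any family $\Phi=\{\phi_\alpha\}_{\alpha\in I}$ of real measurable functions, put\footnote{If $I$ is uncountable and the terms are only defined almost everywhere, the supremum is read in the lattice of measurable functions. It is then attained along a countable subfamily, and nothing below changes.}
$$
T^\Phi f(x)=\sup_{\alpha\in I}|T(e^{2\pi i\phi_\alpha}f)(x)|.
$$
These maximally modulated operators were studied by Grafakos, Martell and Soria \cite{GMS} and by Di Plinio and Lerner \cite{DiPL}. The standing hypothesis is that, for some $r_0>1$ and some finite constants $\psi(r)$,
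\begin{equation}\label{wt}
\|T^\Phi f\|_{r,\infty}\leq\psi(r)\|f\|_r,\qquad 1<r\leq r_0.
\end{equation}
Beltran \cite{Be} extended the theorem of Pérez to this class. Our purpose is to give a simpler proof of his result, which reads as follows.\footnote{We prove all inequalities for $f$ in the space $L^\infty_c$ of bounded functions with compact support. Since $|T^\Phi f-T^\Phi g|\leq T^\Phi(f-g)$, they extend by truncation to every $f$ for which the right-hand side is finite. Constants never depend on $f$ or on the weight, and $p'=p/(p-1)$.}

\begin{theorem}[\cite{Be}]\label{iterated}
Assume \eqref{wt} and let $1<p<\infty$. There is a constant $C$ such that every weight $w$ satisfies
$$
\int_{\R^n}|T^\Phi f|^p\,w\leq C\int_{\R^n}|f|^p\,M^{\lfloor p\rfloor+1}w.
$$
\end{theorem}

As in \cite{Pe94,Be}, this comes from a finer statement. By a Young function we mean a convex non-decreasing function $A:[0,\infty)\to[0,\infty)$ with $A(0)=0$ and $A(t)\to\infty$ as $t\to\infty$. Its maximal operator is
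$$
M_Aw(x)=\sup_{Q\ni x}\,\inf\Big\{\lambda>0:\frac1{|Q|}\int_QA\Big(\frac w\lambda\Big)\leq1\Big\}.
$$

\begin{theorem}\label{orlicz}
Assume \eqref{wt} and let $1<p<\infty$. Let $A$ be a Young function such that
\begin{equation}\label{cond}
\int_c^\infty\Big(\frac t{A(t)}\Big)^{p'-1}\frac{dt}t<\infty
\end{equation}
for some $c>0$. There is a constant $C$ such that every weight $w$ satisfies
$$
\int_{\R^n}|T^\Phi f|^p\,w\leq C\int_{\R^n}|f|^p\,M_Aw.
$$
\end{theorem}

This is \cite[Theorem 1.3]{Be}, where $A$ is also assumed to be doubling. Condition \eqref{cond} is already necessary for the Riesz transforms \cite{Pe94}.

The model case is the Carleson operator
$$
\CC f(x)=\sup_{\alpha\in\R}\Big|\pv\int_\R\frac{e^{2\pi i\alpha z}}{x-z}f(z)\,dz\Big|.
$$
It is bounded on $L^r(\R)$ for $1<r<\infty$ by the Carleson--Hunt theorem \cite{Ca,Hu}, so \eqref{wt} holds.

\begin{corollary}[\cite{Be}]
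For $1<p<\infty$, the operator $\CC$ maps $L^p(M^{\lfloor p\rfloor+1}w)$ to $L^p(w)$, uniformly in the weight $w$.
\end{corollary}

The proof in \cite{Be} passes to sparse operators through the local mean oscillation estimates of \cite{DiPL}. It then combines duality, a Coifman--Rochberg lemma for $M_A$, and the theorem of Pérez \cite{Pe95} on the boundedness of Orlicz maximal operators. The first step has since been shortened by pointwise sparse domination; see Lerner \cite{Le} and Lerner and Ombrosi \cite{LO}. For the second step there are the alternative argument of \cite[Section 7]{Be} and the recent refinement of Flórez-Amatriain \cite{Fl}; see Hytönen and Pérez \cite{HP} for the unmodulated case. The shortest route known to us still has two substantial parts: a recursive construction of a sparse family, and a weighted bound for the sparse operator which rests on complementary Young functions and on \cite{Pe95}.

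We need neither part. If $Mu\leq1$ wherever $f\neq0$, then $\|T^\Phi f\|_{L^p(u)}\leq C\|f\|_p$, because $u$ is bounded on the support of $f$, while away from the support $T^\Phi f$ is almost constant on Whitney cubes. Now let $f_k$ be the part of $f$ where $2^{k-1}\leq M_Aw<2^k$. By the very definition of $M_A$, the preceding remark applies to $f_k$ and half of the weight
$$
u_k=1+A(2^{-k}w).
$$
Hölder's inequality in $k$ adds up the pieces, and \eqref{cond} is exactly what makes the resulting numerical series converge. Apart from the Lebesgue differentiation theorem, we only quote the bound $\|Mf\|_p\leq C_np'\|f\|_p$ and the Marcinkiewicz interpolation theorem (a sublinear operator of weak types $(r_1,r_1)$ and $(r_2,r_2)$ is bounded on $L^r$ for $r_1<r<r_2$); see \cite[Chapter I]{St70}.

The ingredients have classical sources. Restricting $f$ to level sets of a maximal function of the weight goes back at least to the square function estimates of Chang, Wilson and Wolff \cite{CWW} and Chanillo and Wheeden \cite{CW}. The Whitney argument is a dual form of the usual treatment of the bad part in the Calderón--Zygmund decomposition. Raising the exponent by means of a weighted inequality is the device of \cite{FS}, and Proposition \ref{LlogL} is a known estimate which we prove for completeness. What we have not seen elsewhere is the reduction of Theorem \ref{orlicz} to Proposition \ref{whitney} through the weights $u_k$.

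\medskip
\noindent\textbf{Structure of the paper.} Section \ref{sec:whitney} contains the Whitney estimate, and Section \ref{sec:maximal} compares $M_A$ with the iterates of $M$. The two theorems are proved in Section \ref{sec:proof}. Section \ref{sec:vv} treats sequences of functions, and Section \ref{sec:remarks} discusses the constants and the scope of the method.

\section{A norm estimate by Whitney cubes}\label{sec:whitney}

Let $\|T^\Phi\|_p$ be the best constant in the inequality $\|T^\Phi f\|_p\leq C\|f\|_p$ for $f\in L^\infty_c$. We write $X\lesssim Y$ if $X\leq CY$ with $C$ depending only on $n$, $C_K$ and $\delta$. The next proposition is the only place where the kernel is used.

\begin{proposition}\label{whitney}
Let $1<p<\infty$ and $f\in L^\infty_c$. Let $u\geq0$ be measurable, with $Mu\leq1$ on $\{f\neq0\}$. Then
$$
\|T^\Phi f\|_{L^p(u)}\lesssim(\|T^\Phi\|_p+p')\|f\|_p.
$$
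\end{proposition}

\begin{proof}
Let $F$ be the closure of $\{f\neq0\}$, which we may assume is not empty. The set $\{Mu\leq1\}$ is closed, so it contains $F$. In particular $u\leq1$ almost everywhere on $F$, and
\begin{equation}\label{onF}
\int_F|T^\Phi f|^p\,u\leq\int_F|T^\Phi f|^p.
\end{equation}

The maximal dyadic cubes $Q$ with $\dist(Q,F)>2\diam Q$ form a partition of $\R^n\setminus F$. Fix one of them and put $d=\diam Q$. By maximality, $\dist(Q,F)\leq6d$. Hence the open concentric cube $14\sqrt n\,Q$ contains a point of $F$, and so
\begin{equation}\label{mass}
\int_Qu\leq(14\sqrt n)^n|Q|.
\end{equation}
Let $x,y\in Q$. Every $z\in F$ has $|y-z|>2d\geq2|x-y|$. Since the modulations have modulus one, (ii) gives
\begin{equation}\label{osc}
\begin{split}
|T^\Phi f(x)-T^\Phi f(y)|&\leq\int_F|K(x,z)-K(y,z)|\,|f(z)|\,dz\\
&\leq C_K\sum_{j\geq1}\frac{2^{-j\delta}}{(2^jd)^n}\int_{|z-y|<2^{j+1}d}|f(z)|\,dz\leq C_0Mf(y),
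\end{split}
\end{equation}
with $C_0=C_0(n,C_K,\delta)$. Thus $\sup_QT^\Phi f\leq\inf_QG$, where $G=T^\Phi f+C_0Mf$. Together with \eqref{mass}, this yields
$$
\int_Q|T^\Phi f|^p\,u\leq(14\sqrt n)^n\int_QG^p.
$$
Summing over $Q$ and adding \eqref{onF}, we get $\|T^\Phi f\|_{L^p(u)}\lesssim\|G\|_p$. The maximal theorem finishes the proof.
\end{proof}

\section{Bounds by iterated maximal operators}\label{sec:maximal}

For integers $m\geq1$ consider the Young functions $A_m(t)=t(\log^+t)^m$, and set $A_0(t)=t$. The following comparison is due to Pérez \cite{Pe94,Pe95}, and its proof is an iteration of Stein's $L\log L$ argument \cite{St69}. It serves only to pass from Theorem \ref{orlicz} to Theorem \ref{iterated}.

\begin{proposition}\label{LlogL}
For every $m\geq1$ and every weight $w$, we have $M_{A_m}w\leq2^{nm}m!\,M^{m+1}w$.
\end{proposition}

\begin{proof}
Let $g\geq0$ have average at most $1$ on a cube $Q$, and let $t>1$. The maximal dyadic subcubes of $Q$ on which the average of $g$ exceeds $t$ have averages at most $2^nt$. Up to null sets, they cover $Q\cap\{g>t\}$ and lie in $\{Mg>t\}$. Hence
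$$
\int_{Q\cap\{g>t\}}g\leq2^nt\,|Q\cap\{Mg>t\}|.
$$
Multiplying by $j(\log t)^{j-1}/t$ and integrating over $t>1$, we find
\begin{equation}\label{step}
\int_QA_j(g)\leq2^nj\int_QA_{j-1}(Mg),\qquad j\geq1.
\end{equation}
Suppose that $M^{m+1}w(x)\leq1$ and $x\in Q$. Then $w\leq Mw\leq\dots\leq M^mw$ almost everywhere, and all these functions have average at most $1$ on $Q$. Applying \eqref{step} $m$ times gives
$$
\int_QA_m(w)\leq2^{nm}m!\int_QM^mw\leq2^{nm}m!\,|Q|.
$$
As $A_m(t/\lambda)\leq A_m(t)/\lambda$ for $\lambda\geq1$, it follows that $M_{A_m}w(x)\leq2^{nm}m!$. The general case follows by homogeneity.
\end{proof}

\section{Proof of Theorems \ref{iterated} and \ref{orlicz}}\label{sec:proof}

For a Young function $A$ and $1<p<\infty$, define
$$
\kappa=\kappa(A,p)=\sup_{t>0}\sum_{k\in\Z}\Big(\frac{2^{-k}t}{1+A(2^{-k}t)}\Big)^{p'-1}.
$$
If $\tau/2\leq s\leq\tau$, then $\tau/(1+A(\tau))\leq2s/(1+A(s))$. Therefore
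$$
\kappa\leq\frac{2^{p'-1}}{\log2}\int_0^\infty\Big(\frac s{1+A(s)}\Big)^{p'-1}\frac{ds}s.
$$
The integral converges at $0$ because $p'>1$, so $\kappa<\infty$ whenever \eqref{cond} holds.

The main step works at a single exponent and makes no use of \eqref{wt}.

\begin{theorem}\label{fixed}
Let $1<p<\infty$, let $A$ be a Young function satisfying \eqref{cond}, and suppose that $\|T^\Phi\|_p<\infty$. Then, for every weight $w$,
$$
\|T^\Phi f\|_{L^p(w)}\lesssim\kappa^{1/p'}(\|T^\Phi\|_p+p')\|f\|_{L^p(M_Aw)}.
$$
\end{theorem}

\begin{proof}
Let $f\in L^\infty_c$. We may assume that $w$ is not null and that the right-hand side is finite. Then $M_Aw>0$ everywhere, and $f=0$ almost everywhere on $\{M_Aw=\infty\}$. For $k\in\Z$ put
$$
E_k=\{2^{k-1}\leq M_Aw<2^k\},\qquad f_k=f\chi_{E_k},\qquad u_k=1+A(2^{-k}w).
$$
By the definition of $M_A$, the average of $A(2^{-k}w)$ on any cube that meets $E_k$ is at most $1$. In other words, $Mu_k\leq2$ on $E_k$. Proposition \ref{whitney}, applied to $f_k$ and $u_k/2$, gives
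\begin{equation}\label{piece}
\int_{\R^n}|T^\Phi f_k|^p\,u_k\leq N^p\int_{E_k}|f|^p,\qquad\text{where }N\lesssim\|T^\Phi\|_p+p'.
\end{equation}

Since $f=\sum_kf_k$ in $L^p$, and $T^\Phi$ is sublinear and bounded on $L^p$, we have $T^\Phi f\leq\sum_kT^\Phi f_k$ almost everywhere. Hölder's inequality for series, with $p'/p=p'-1$, then gives the pointwise bound
\begin{align*}
w^{1/p}\,T^\Phi f&\leq\sum_k\Big(\frac{2^{-k}w}{1+A(2^{-k}w)}\Big)^{1/p}(2^ku_k)^{1/p}\,T^\Phi f_k\\
&\leq\kappa^{1/p'}\Big(\sum_k2^k|T^\Phi f_k|^p\,u_k\Big)^{1/p}.
\end{align*}
Raise this to the power $p$, integrate, and use \eqref{piece}:
\[
\int_{\R^n}|T^\Phi f|^p\,w\leq\kappa^{p-1}N^p\sum_k2^k\int_{E_k}|f|^p\leq2\kappa^{p-1}N^p\int_{\R^n}|f|^p\,M_Aw.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{orlicz}]
By Theorem \ref{fixed}, we only need $\|T^\Phi\|_p<\infty$. This is known \cite{GMS}, but it also follows from Theorem \ref{fixed} itself. Fix $1<r<\min\{p,r_0\}$. By \eqref{wt} and Marcinkiewicz interpolation, $\|T^\Phi\|_r<\infty$. Let $\sigma=(p/r)'$ and $1<s<\sigma$. The Young function $t^s$ satisfies \eqref{cond} at every exponent, and its maximal operator $M_s$ is bounded on $L^\sigma$. So Theorem \ref{fixed} at the exponent $r$ gives, for $0\leq v\in L^\sigma$,
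$$
\int_{\R^n}|T^\Phi f|^r\,v\leq C\int_{\R^n}|f|^r\,M_sv\leq C\|f\|_p^r\|M_sv\|_\sigma\leq C'\|f\|_p^r\|v\|_\sigma.
$$
The supremum over $\|v\|_\sigma=1$ of the left-hand side is $\|T^\Phi f\|_p^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iterated}]
Let $m=\lfloor p\rfloor$. Then $m(p'-1)=m/(p-1)>1$, so $A_m$ satisfies \eqref{cond} with $c=2$. Apply Theorem \ref{orlicz} with $A=A_m$, and then Proposition \ref{LlogL}.
\end{proof}

\section{Vector-valued extensions}\label{sec:vv}

The same argument gives \cite[Theorem 6.1]{Be}, again without doubling. Fix $1\leq q<\infty$. For a sequence $f=(f_j)$, write $|f|_q$ for its pointwise $\ell^q$ norm, and set $Uf=|(T^\Phi f_j)_j|_q$.

\begin{theorem}
Suppose that $U$ maps $L^r(\ell^q)$ boundedly to $L^{r,\infty}$ for $1<r\leq r_0$. Let $1<p<\infty$, and let $A$ be a Young function satisfying \eqref{cond}. There is a constant $C$ such that every weight $w$ satisfies
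$$
\int_{\R^n}|Uf|^p\,w\leq C\int_{\R^n}|f|_q^p\,M_Aw.
$$
\end{theorem}

\begin{proof}
Sections \ref{sec:whitney} and \ref{sec:proof} use three properties of $T^\Phi$: sublinearity, the weak type bounds, and the first inequality in \eqref{osc}. The operator $U$ has the first two, and the Marcinkiewicz theorem applies unchanged to $\ell^q$-valued inputs. For $x,y$ outside the support of $|f|_q$, Minkowski's integral inequality gives
$$
|Uf(x)-Uf(y)|\leq\int_{\R^n}|K(x,z)-K(y,z)|\,|f(z)|_q\,dz,
$$
which is the third. The proofs therefore apply with $U$ and $|f|_q$ in place of $T^\Phi$ and $|f|$.
\end{proof}

\section{Further remarks}\label{sec:remarks}

\subsection{The constants as $p$ tends to $1$}
Let $1<p\leq3/2$, so that $p'-1\geq2$. The quantity $\kappa(A_1,p)^{p-1}$ is a supremum of $\ell^{p'-1}$ norms. It is therefore at most the supremum of the corresponding $\ell^2$ norms, which is the absolute constant $\kappa(A_1,3/2)^{1/2}$. Theorem \ref{fixed} and Proposition \ref{LlogL} give the upper bound in
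$$
\|T^\Phi\|_p\leq\sup_w\|T^\Phi\|_{L^p(M^2w)\to L^p(w)}\lesssim\|T^\Phi\|_p+p',
$$
and the choice $w\equiv1$ gives the lower bound. The Carleson operator dominates the Hilbert transform, whose $L^p$ norm is comparable to $p'$ in this range. Hence the best constant in the Fefferman--Stein inequality for $\CC$ is comparable to the unweighted norm $\|\CC\|_p$ as $p\to1$.

Di Plinio and Fragkos \cite{DF} proved that $\|\CC\|_{L^r\to L^{r,\infty}}=O((r-1)^{-1})$ as $r\to1$. By interpolation, both constants above are then $O((p-1)^{-2})$. This is the rate asked about in \cite[Section 8.3]{Be}. For unmodulated operators, precise constants were obtained by sparse methods in \cite{HP}.

\subsection{Scope of the argument}
Of the regularity in (ii), only that in the first variable was used, and a Dini modulus of continuity would do equally well in \eqref{osc}. On the other hand, the proof relies on the right-hand weight being a maximal function of the left-hand one. It does not reprove the general two-weight bump theorem of \cite[Section 7]{Be}.

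\end{document}
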